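\documentclass[leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\HI}{\mathrm{H}^\infty}
\newcommand{\VN}{\mathrm{VN}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Mi}{\mathrm{Mi}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\eqdef}{\overset{\mathrm{def}}{=}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}

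\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{\bfseries A short proof of the bounded functional calculus of
Hodge-Dirac operators for Fourier multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arhancet and Kriegler proved that the Hodge-Dirac operator of a Markov
semigroup of Fourier multipliers is bisectorial on noncommutative
$\LL^p$-spaces and has a bounded $\HI$ functional calculus, with a dimension
free bound. They assume that the group is weakly amenable and that a crossed
product is QWEP. We give a short proof which needs neither assumption, gives
the same angle and covers all $q$-Gaussian gradients. We write the functional
calculus by an explicit formula and estimate its factors directly. In
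particular, the estimates for the Riesz transform and for the functional
calculus of the generator are proved here. The only deep result that we quote
is the Mikhlin multiplier theorem on the real line with values in a
noncommutative $\LL^p$-space.
\end{abstract}

\tableofcontents

\section{Introduction}

Stein \cite{Ste} showed that the Riesz transform $\nabla(-\Delta)^{-1/2}$ is
bounded on $\LL^p(\R^n)$, $1<p<\infty$, uniformly in $n$. Pisier \cite{Pis}
obtained such dimension free estimates by composing a one-dimensional Hilbert
transform with a Gaussian projection. Junge, Mei and Parcet \cite{JMP} carried
this method over to the von Neumann algebra $\VN(G)$ of a discrete group $G$,
generated by the left translations $\lambda_s$.

In their setting, the heat semigroup is replaced by a Markov semigroup of
Fourier multipliers $\lambda_s\mapsto \e^{-t\psi(s)}\lambda_s$. By Schoenberg's
theorem, such a semigroup is described by an orthogonal representation $\pi$ of
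$G$ on a real Hilbert space $H$ and a map $b\colon G\to H$ with
\begin{equation}\label{cocycle}
b(st)=b(s)+\pi_s b(t),\qquad \psi(s)=\norm{b(s)}^2,\qquad s,t\in G.
\end{equation}
The gradient sends $\lambda_s$ to $s_q(b(s))\lambda_s$, where $s_q(h)$ is the
$q$-Gaussian variable attached to $h\in H$ and $-1\leq q\leq1$. The classical
Gaussians used in \cite{JMP} correspond to $q=1$. The closure of the gradient
is an unbounded operator $\partial_{\psi,q,p}$ from $\LL^p(\VN(G))$ into the
$\LL^p$-space of a crossed product $\Gamma_q(H)\rtimes_\alpha G$. With
$p^*=p/(p-1)$, the associated Hodge-Dirac operator is
\begin{equation}\label{def-D}
D_{\psi,q,p}\eqdef
\begin{bmatrix}0&(\partial_{\psi,q,p^*})^*\\ \partial_{\psi,q,p}&0\end{bmatrix}
\quad\text{on}\quad
X_p\eqdef\LL^p(\VN(G))\oplus_p\LL^p(\Gamma_q(H)\rtimes_\alpha G).
\end{equation}

The functional calculus of operators of this shape has been a tool for square
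root problems since \cite{AKM}. Problem C.5 of \cite{JMP} asks for a dimension
free bound for the sign of $D_{\psi,1,p}$. Arhancet and Kriegler
\cite[Theorem 1.1 and Sections 4.1--4.3]{AK} (see also \cite{AKbook}) obtained
such a bound for the whole $\HI$ functional calculus, when $G$ is weakly
amenable and $\Gamma_q(H)\rtimes_\alpha G$ is QWEP. We prove their theorem in
the following form, where
\[
\omega_p\eqdef\frac\pi2\Big|\frac1p-\frac12\Big|.
\]

\begin{thm}[see Theorems \ref{thm-full} and \ref{thm-sub}]\label{thm-main}
Let $G$ be any discrete group, equipped with a Markov semigroup of Fourier
multipliers. Suppose $1<p<\infty$, $-1\leq q\leq 1$ and
$\omega_p<\omega<\frac\pi2$. Let $Y$ be a closed subspace of
$\LL^p(\Gamma_q(H)\rtimes_\alpha G)$ which contains $\Ran\partial_{\psi,q,p}$.
Then the restriction of $D_{\psi,q,p}$ to $\LL^p(\VN(G))\oplus_pY$ is
bisectorial and has a bounded $\HI(\Sigma^\pm_\omega)$ functional calculus,
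with a bound depending only on $p$ and $\omega$.
\end{thm}

Theorem 1.1 of \cite{AK} concerns $q=1$ and $Y=\Omega_{\psi,q,p}$, the closed
span of the elements $s_q(b(t))\lambda_s$, $s,t\in G$. The variants in
\cite[Section 4]{AK} allow any $q$ and also treat
$Y=\overline{\Ran\partial_{\psi,q,p}}$ and the whole space. We are not aware of
an earlier statement valid for all discrete groups.

\paragraph{Earlier proofs}
The proof in \cite{AK} starts from the Riesz estimates of \cite{JMP} and from
the functional calculus of the generator \cite{Arh1}. The former are extended
to all $q$ through Khintchine inequalities in crossed products, which rest on
the noncommutative Rosenthal inequality. The latter is transferred to the
crossed product, using QWEP. The square of the Hodge-Dirac operator is then
identified by a study of cores, using weak amenability. Finally,
$R$-bisectoriality allows one to return from the square to the operator itself,
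and a Hodge decomposition gives access to $\Omega_{\psi,q,p}$. Arhancet
\cite{Arh2} later gave an abstract version of this scheme on UMD spaces. It
takes as hypotheses two Riesz equivalences and the functional calculi of two
intertwined generators.

\paragraph{The present proof}
The operator \eqref{def-D} has a total family of explicit eigenvectors. On
these, for a function $f$ vanishing at $0$, one reads off
\begin{equation}\label{formula-intro}
f(D_{\psi,q,p})=V_+f(A^{\frac12})V_+^*+V_-f(-A^{\frac12})V_-^*,
\qquad V_\pm x\eqdef\tfrac1{\sqrt2}(x,\pm Rx),
\end{equation}
where $A\lambda_s=\psi(s)\lambda_s$ and $R=\partial_{\psi,q,p}A^{-1/2}$ is the
Riesz transform. So it suffices to bound $R$ and $f(A^{1/2})$. Both come from
the maps $\lambda_s\mapsto m(s_1(b(s)))\lambda_s$, where $m$ is a Mikhlin
multiplier on $\R$. The projection on the first chaos gives $R$, and the
expectation gives $f(A^{1/2})$. We use no $R$-boundedness, no row and column
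spaces, no complete boundedness and no approximation property, and we never
square the Hodge-Dirac operator.

Several of these ideas are borrowed. On a Hilbert space, \eqref{formula-intro}
is the usual diagonalization of a supersymmetric Dirac operator
\cite[Chapter 5]{Tha}. The formula for $R$ is Pisier's, in the form used in
\cite[Section 3.4]{AK} and in the short proof of Gonz\'alez-P\'erez, Parcet,
P\'erez Garc\'ia and Ricard \cite{GPPR}, which covers Schur multipliers and
amenable groups. The group of automorphisms in Lemma \ref{lem-S} is the
dilation of \cite{Arh1}. Proposition \ref{prop-P} adapts Tropp's proof of the
matrix Khintchine inequality \cite[Section 7]{Tro} to $q$-Gaussians and crossed
products; see \cite{Buc} for an earlier argument with pair partitions. We
combine it with a Bessel inequality, as in \cite[Section 1.2]{GPPR}. The
statement of Proposition \ref{prop-M} is known from \cite{Arh1} and
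\cite[Proposition 5.8]{JMX}, and our direct proof follows Cowling's strategy
\cite{Cow} of transference and interpolation with $\LL^2$.

Section \ref{sec-prelim} fixes the notation and states the results that we
quote. Section \ref{sec-estimates} contains the estimates, and Section
\ref{sec-Dirac} deduces Theorem \ref{thm-main} from them.

\section{Preliminaries}\label{sec-prelim}

The constant implicit in $\lesssim$ depends only on the parameters written as
subscripts. In particular, it never depends on $G$, $H$, $\pi$, $b$ or $q$.

\subsection{Bisectorial operators and transference}

\paragraph{Functional calculus}
Let $\Sigma_\omega\eqdef\{z\neq0:|\arg z|<\omega\}$ and
$\Sigma^\pm_\omega\eqdef\Sigma_\omega\cup(-\Sigma_\omega)$. Boundaries are
oriented positively. A closed densely defined operator $D$ is bisectorial of
angle at most $\omega_0<\frac\pi2$ if, for each $\nu\in(\omega_0,\frac\pi2)$,
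the operators $z(z-D)^{-1}$ exist and are uniformly bounded for
$z\notin\Sigma_\nu^\pm\cup\{0\}$. Let $\omega_0<\nu<\omega<\frac\pi2$. The
space $\HI_0(\Sigma^\pm_\omega)$ consists of the holomorphic functions on
$\Sigma^\pm_\omega$ which are $O(\min(|z|,|z|^{-1})^\varepsilon)$ for some
$\varepsilon>0$. For such a function we put $f(0)=0$ and
\begin{equation}\label{Cauchy}
f(D)\eqdef\frac1{2\pi\ii}\int_{\partial\Sigma^\pm_\nu}f(z)(z-D)^{-1}\dd z.
\end{equation}
The operator $D$ has a bounded $\HI(\Sigma_\omega^\pm)$ functional calculus,
with bound $K$, if $\norm{f(D)}\leq K\norm{f}_{\HI(\Sigma^\pm_\omega)}$ for all
these $f$. See \cite[Section 10.6]{HNVW2}.

\paragraph{Noncommutative $\LL^p$-spaces}
All our von Neumann algebras carry a normal faithful tracial state $\tau$, and
the duality bracket is $\langle x,y\rangle=\tau(x^*y)$. We freely use
H\"older's inequality, duality, Riesz-Thorin interpolation and the
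contractivity of trace preserving conditional expectations \cite{PX}. For a
smooth function $m$ on $\R\setminus\{0\}$, we let
\[
\norm{m}_\Mi\eqdef\sup_{\xi\neq0}\big(|m(\xi)|+|\xi m'(\xi)|\big).
\]

\begin{thm}\label{thm-transfer}
Suppose $1<p<\infty$. Let $(U_t)_{t\in\R}$ be a strongly continuous group of
isometries of a noncommutative $\LL^p$-space. Let $k$ be a Schwartz function
and $m(\xi)=\int_\R k(t)\e^{\ii t\xi}\dd t$. Then
\[
\Big\lVert\int_\R k(t)U_tx\dd t\Big\rVert_p\lesssim_p\norm{m}_\Mi\norm{x}_p.
\]
\end{thm}

This combines three classical facts about the space $X=\LL^p$. By the
Coifman-Weiss transference principle \cite[Theorem 2.8]{BGM}, the norm of
$\int k(t)U_t\dd t$ is at most that of convolution by $k$ on $\LL^p(\R,X)$. By
the vector-valued Mikhlin theorem \cite[Section 5.3]{HNVW1}, the latter is at
most $C\norm m_\Mi$, where $C$ depends only on $p$ and the UMD constant of $X$.
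Finally, this UMD constant is bounded in terms of $p$ alone
(\cite[Corollary 7.7]{PX}, \cite{Ran}).

\subsection{\texorpdfstring{$q$}{q}-Gaussians, crossed products and gradients}

\paragraph{$q$-Gaussians}
For $-1\leq q<1$, the von Neumann algebra $\Gamma_q(H)$ of \cite{BKS} is
generated by selfadjoint operators $s_q(h)$ which depend linearly on $h\in H$.
For $q=1$, the variables $s_1(h)=\W(h)$ form an isonormal Gaussian process
which generates $\Gamma_1(H)=\LL^\infty(\Omega)$. We extend $s_q$ and $\pi_s$
linearly to the complexification $H_\C$, and we write $(h,k)$ for the bilinear
extension of the scalar product. Then $s_q(h)^*=s_q(\bar h)$, and the Wick
formula \cite[Corollary 2.1]{EP} reads
\begin{equation}\label{Wick}
\tau\big(s_q(k_1)\cdots s_q(k_n)\big)
=\sum_{\mathcal V}q^{c(\mathcal V)}\prod_{\{i,j\}\in\mathcal V}(k_i,k_j).
\end{equation}
Here $\mathcal V$ runs over the partitions of $\{1,\dots,n\}$ into pairs and
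$c(\mathcal V)$ is the number of crossings. In particular,
$s_q\colon H_\C\to\LL^2(\Gamma_q(H))$ is an isometry. We denote its adjoint by
$\kappa_q$.

\paragraph{Crossed products}
The group $G$ acts on $\Gamma_q(H)$ by the trace preserving automorphisms
$\alpha_s$ such that $\alpha_s(s_q(h))=s_q(\pi_sh)$. The crossed product
$\cN_q\eqdef\Gamma_q(H)\rtimes_\alpha G$ is generated by $\Gamma_q(H)$ and
$\VN(G)$. Its product, its trace and its conditional expectation $\E$ onto
$\VN(G)$ satisfy
\[
\lambda_sa=\alpha_s(a)\lambda_s,\qquad
\tau(a\lambda_s)=\tau(a)\delta_{s=e},\qquad
\E(a\lambda_s)=\tau(a)\lambda_s.
\]
Thus $\LL^2(\cN_q)$ is the orthogonal sum of the spaces
$\LL^2(\Gamma_q(H))\lambda_s$. Let $\cP_G$ be the span of the $\lambda_s$. Let
$\cA_q$ be the $*$-algebra spanned by the $a\lambda_s$, where $a$ is a
polynomial in the $s_q(h)$. For $1\leq p<\infty$, these are dense subspaces of
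$\LL^p(\VN(G))$ and $\LL^p(\cN_q)$. For $q=1$, this uses the density of
Gaussian polynomials in $\LL^p(\Omega)$ \cite[Chapter 2]{Jan}.

\paragraph{Gradients}
The maps $\partial\colon\cP_G\to\cA_q$ and
$\partial^\dagger\colon\cA_q\to\cP_G$ given by
\begin{equation}\label{def-partial}
\partial\lambda_s\eqdef s_q(b(s))\lambda_s,\qquad
\partial^\dagger(a\lambda_s)\eqdef\tau\big(s_q(b(s))a\big)\lambda_s
\end{equation}
are formal adjoints. So $\partial$ is closable in $\LL^p$ for $1<p<\infty$, and
$\partial_{\psi,q,p}$ is its closure. The operator $D=D_{\psi,q,p}$ of
\eqref{def-D} has domain
$\dom\partial_{\psi,q,p}\oplus\dom(\partial_{\psi,q,p^*})^*$. It is closed, and
$D(x,y)=(\partial^\dagger y,\partial x)$ on $\cP_G\oplus\cA_q$. By the
definitions of the closure and of the adjoint,
\begin{equation}\label{symmetry}
\langle\eta,D\xi\rangle=\langle D\eta,\xi\rangle,
\qquad\eta\in\cP_G\oplus\cA_q,\ \xi\in\dom D.
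\end{equation}

\section{Riesz transforms and spectral multipliers}\label{sec-estimates}

\subsection{Gaussian projections in crossed products}

\begin{lemma}\label{lem-trace}
Let $a$ and $x$ be selfadjoint elements of $\bigcap_{p<\infty}\LL^p$. If
$n\geq2$ is even and $0\leq j\leq n$, then
$\tau(ax^jax^{n-j})\leq\tau(a^2x^n)$.
\end{lemma}

\begin{proof}
Left and right multiplication by the spectral projections of $x$ define two
commuting spectral measures on $\LL^2$. Their joint distribution at the vector
$a$ is a positive measure $\mu$ on $\R^2$ with
$\int u^jv^k\dd\mu(u,v)=\tau(ax^jax^k)$. Now integrate Young's inequality
$u^jv^{n-j}\leq\frac jnu^n+\frac{n-j}nv^n$.
\end{proof}

For $q,q'\in[-1,1]$, we define a contraction
$P_{q',q}\colon\LL^2(\cN_q)\to\LL^2(\cN_{q'})$ by
\[
P_{q',q}(a\lambda_s)\eqdef s_{q'}(\kappa_qa)\lambda_s,
\qquad a\in\LL^2(\Gamma_q(H)),\ s\in G.
\]
It projects on the first chaos and then replaces $q$ by $q'$. Its adjoint is
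$P_{q,q'}$. It commutes with the involution, because
$\kappa_q(a^*)=\overline{\kappa_qa}$ and $\kappa_q\alpha_s=\pi_s\kappa_q$.

\begin{prop}\label{prop-P}
Suppose $1<p<\infty$. For any $y\in\LL^2(\cN_q)\cap\LL^p(\cN_q)$, we have
$\norm{P_{q',q}y}_p\lesssim_p\norm y_p$.
\end{prop}

\begin{proof}
By duality and interpolation, we may assume that $p\geq4$ is an even integer.
By density, and at the cost of a factor $2$, we may assume that
$y=\sum_sa_s\lambda_s$ is a selfadjoint element of $\cA_q$. Put
$h_s=\kappa_qa_s$. Then $x\eqdef P_{q',q}y=\sum_ss_{q'}(h_s)\lambda_s$ is
selfadjoint, and
\begin{equation}\label{Bessel}
\E(y^2)-\E(x^2)
=\sum_{s,t}\big(\tau(a_s^*a_t)-(\bar h_s,h_t)\big)\lambda_s^*\lambda_t
=\E\big(|y-P_{q,q}y|^2\big)\geq0.
\end{equation}

We compute $\tau(x^p)$ in the crossed product built from $q'$, $H\oplus H$ and
$\pi\oplus\pi$. We identify $x$ with $\sum_ss_{q'}(h_s\oplus0)\lambda_s$, which
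has the same moments, and we introduce the selfadjoint copy
$\tilde x\eqdef\sum_ss_{q'}(0\oplus h_s)\lambda_s$. Moving the unitaries
$\lambda_t$ to the right gives
\[
\tau(x^p)=\sum_{t_1\cdots t_p=e}\tau\big(s_{q'}(k_1)\cdots s_{q'}(k_p)\big),
\qquad k_i=\pi_{t_1\cdots t_{i-1}}h_{t_i}\oplus0.
\]
Expand each term by \eqref{Wick}. The two copies of $H$ are orthogonal. So, if
the factors of $x^p$ in positions $1$ and $j+2$ are replaced by $\tilde x$, the
partitions which contain the pair $\{1,j+2\}$ keep their contribution and all
others contribute $0$. Moreover, the pair $\{1,2\}$ crosses no other pair, so
contracting it amounts to replacing $x^2$ by $\E(x^2)$. Hence
\begin{equation}\label{parts}
\tau(x^p)=\sum_{j=0}^{p-2}\tau(\tilde xx^j\tilde xx^{p-2-j})
\quad\text{and}\quad
\tau(\tilde x^2x^{p-2})=\tau\big(\E(x^2)x^{p-2}\big).
\end{equation}
By Lemma \ref{lem-trace}, the positivity of $x^{p-2}$ and H\"older's
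inequality,
\[
\norm x_p^p
\overset{\eqref{parts}}{\leq}(p-1)\,\tau\big(\E(x^2)x^{p-2}\big)
\overset{\eqref{Bessel}}{\leq}(p-1)\,\tau\big(\E(y^2)x^{p-2}\big)
\leq(p-1)\norm y_p^2\norm x_p^{p-2}.
\]
Therefore $\norm x_p\leq\sqrt{p-1}\,\norm y_p$.
\end{proof}

\subsection{Boundedness of the Riesz transform}

Let $m$ be a smooth function on $\R\setminus\{0\}$ with $\norm m_\Mi<\infty$.
We put $m(0)=0$ and define $S_m\colon\cP_G\to\cN_1$ by
\[
S_m\lambda_s\eqdef m\big(\W(b(s))\big)\lambda_s.
\]

\begin{lemma}\label{lem-S}
Suppose $1<p<\infty$. For any $x\in\cP_G$, we have
$\norm{S_mx}_p\lesssim_p\norm m_\Mi\norm x_p$.
\end{lemma}

\begin{proof}
For $t\in\R$ and $a\in\LL^\infty(\Omega)$, let
$U_t(a\lambda_s)\eqdef\e^{\ii t\W(b(s))}a\lambda_s$. By \eqref{cocycle}, this
defines a group of trace preserving $*$-automorphisms of the span of these
elements $a\lambda_s$. For $y$ in this span, $|U_ty|^2$ and $|y|^2$ are bounded
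and have the same moments, so $\norm{U_ty}_p=\norm y_p$. Thus $(U_t)$ extends
to a group of isometries of $\LL^p(\cN_1)$. It is strongly continuous by
dominated convergence.

If $m$ has compact support in $\R\setminus\{0\}$, then
$m(\xi)=\int k(t)\e^{\ii t\xi}\dd t$ for a Schwartz function $k$. Hence
$S_mx=\int k(t)U_tx\dd t$ and Theorem \ref{thm-transfer} applies. In general,
fix a smooth compactly supported function $\chi$ with $\chi(0)=1$ and put
$m_n(\xi)=m(\xi)\chi(\frac1n\log|\xi|)$. Then
$\norm{m_n}_\Mi\lesssim\norm m_\Mi$, and $S_{m_n}x\to S_mx$ in $\LL^p(\cN_1)$
by dominated convergence.
\end{proof}

The Riesz transform $R\colon\cP_G\to\cA_q$ is defined by
$R\lambda_s\eqdef\norm{b(s)}^{-1}\partial\lambda_s$ if $b(s)\neq0$, and by
$R\lambda_s\eqdef0$ otherwise.

\begin{prop}\label{prop-R}
Suppose $1<p<\infty$. For any $x\in\cP_G$, we have
$\norm{Rx}_p\lesssim_p\norm x_p$.
\end{prop}

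\begin{proof}
Let $h\in H$ be a unit vector. The variable $\sgn\W(h)$ is independent of
$\W(k)$ when $k\perp h$, and $\tau(\W(h)\sgn\W(h))=\sqrt{2/\pi}$. So
$\kappa_1(\sgn\W(h))=\sqrt{2/\pi}\,h$. Taking $h=b(s)/\norm{b(s)}$, we get
\[
R=\sqrt{\pi/2}\;P_{q,1}S_{\sgn}.
\]
It remains to apply Proposition \ref{prop-P} and Lemma \ref{lem-S}.
\end{proof}

\subsection{Spectral multipliers of the generator}

For a function $f$ on $(0,\infty)$, we define $M_f\colon\cP_G\to\cP_G$ by
$M_f\lambda_s\eqdef f(\norm{b(s)})\lambda_s$ if $b(s)\neq0$, and by
$M_f\lambda_s\eqdef0$ otherwise.

\begin{lemma}\label{lem-average}
Suppose $\frac\pi4<\omega<\frac\pi2$. For any $f\in\HI(\Sigma_\omega)$, there
is a function $m$ such that $M_f=\E S_m$ and
$\norm m_\Mi\lesssim_\omega\norm f_{\HI(\Sigma_\omega)}$.
\end{lemma}

\begin{proof}
Let $\nu$ be the midpoint of $(\frac\pi4,\omega)$, and put
\[
m(\xi)\eqdef\frac1{\ii\sqrt{2\pi}}\int_{\partial\Sigma_\nu}
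f(|\xi|z)\,\e^{1/(2z^2)}\frac{\mathrm dz}{z^2},\qquad\xi\neq0.
\]
On $\partial\Sigma_\nu$, we have
$\operatorname{Re}z^{-2}=|z|^{-2}\cos2\nu$ with $\cos2\nu<0$, so the function
$z^{-2}\e^{1/(2z^2)}$ is integrable there. Cauchy's estimates give
$|z^nf^{(n)}(z)|\lesssim_{n,\omega}\norm f_{\HI(\Sigma_\omega)}$ on the same
contour. Hence $m$ is smooth and
$\norm m_\Mi\lesssim_\omega\norm f_{\HI(\Sigma_\omega)}$.

Let $h\in H$ have norm $r>0$. By the substitution $w=tz$, Fubini's theorem and
the residue theorem,
\begin{align*}
\tau\big(m(\W(h))\big)
&=\sqrt{\frac2\pi}\int_0^\infty m(rt)\e^{-t^2/2}\dd t
=\frac1{\pi\ii}\int_{\partial\Sigma_\nu}\frac{f(rw)}{w^2}
\int_0^\infty t\,\e^{-(1-w^{-2})t^2/2}\dd t\dd w\\
&=\frac1{\pi\ii}\int_{\partial\Sigma_\nu}\frac{f(rw)}{w^2-1}\dd w=f(r).
\end{align*}
So $\E S_m\lambda_s=M_f\lambda_s$ if $b(s)\neq0$. Both sides vanish if
$b(s)=0$.
\end{proof}

\begin{prop}\label{prop-M}
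Suppose $1<p<\infty$ and $\omega_p<\omega<\frac\pi2$. For any
$f\in\HI(\Sigma_\omega)$, we have
$\norm{M_f}_{p\to p}\lesssim_{p,\omega}\norm f_{\HI(\Sigma_\omega)}$.
\end{prop}

\begin{proof}
The case $\omega>\frac\pi4$ follows from Lemmas \ref{lem-S} and
\ref{lem-average}. The case $p=2$ follows from
$\norm{M_f}_{2\to2}\leq\sup_{r>0}|f(r)|$. We interpolate between them.

Let $p\neq2$ and $\norm f_{\HI(\Sigma_\omega)}\leq1$. Write
$\frac1p=\frac{1-\theta}2+\frac\theta{p_1}$ with $0<\theta<1$ and
$1<p_1<\infty$. As $p_1$ tends to $1$ (if $p<2$) or to $\infty$ (if $p>2$),
the number $\theta\frac\pi4$ tends to $\omega_p$. So we can fix $p_1$ and
$\sigma\in(\frac\pi4,\frac\pi2)$, depending only on $p$ and $\omega$, such that
$\theta\sigma<\omega$. For $u\in\R$, consider the holomorphic function
\[
f_u(z)\eqdef\frac1{2\pi}\int_\R f(\e^t)
\exp\big(\ii u(\log z-t)-(\log z-t)^2\big)\dd t,\qquad z\in\Sigma_{\pi/2}.
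\]
Move the line of integration to $\operatorname{Im}t=-\omega'\sgn u$, where
$0<\omega'<\omega$, estimate the modulus of the integrand, and let
$\omega'\to\omega$. This gives
\begin{equation}\label{bound-fu}
|f_u(z)|\lesssim\e^{(|\arg z|-\omega)|u|}.
\end{equation}
By the two known cases, $\norm{M_{f_u}}_{2\to2}\lesssim\e^{-\omega|u|}$ and
$\norm{M_{f_u}}_{p_1\to p_1}\lesssim_{p_1,\sigma}\e^{(\sigma-\omega)|u|}$. The
Riesz-Thorin theorem yields
\[
\norm{M_{f_u}}_{p\to p}\lesssim_{p,\omega}\e^{-(\omega-\theta\sigma)|u|},
\]
and the right-hand side is integrable in $u$. Finally, for $r>0$ we have
$f_u(r)=\frac1{2\pi}\int_\R f(r\e^{-t})\e^{-t^2}\e^{\ii ut}\dd t$. By
\eqref{bound-fu} we may apply Fourier inversion at $t=0$, which gives
$f(r)=\int_\R f_u(r)\dd u$. So $M_fx=\int_\R M_{f_u}x\dd u$ for any
$x\in\cP_G$, and the result follows.
\end{proof}

\section{Functional calculus of Hodge-Dirac operators}\label{sec-Dirac}

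In this section we fix $1<p<\infty$ and $-1\leq q\leq1$, and we write
$D=D_{\psi,q,p}$.

\subsection{The operator on the whole space}

By Proposition \ref{prop-R} for $p$ and for $p^*$, the maps
\[
V_\pm x=\tfrac1{\sqrt2}(x,\pm Rx)
\quad\text{and}\quad
V_\pm^*(x,y)=\tfrac1{\sqrt2}(x\pm R^*y)
\]
extend to bounded operators $\LL^p(\VN(G))\to X_p$ and $X_p\to\LL^p(\VN(G))$ of
norm $\lesssim_p1$. Here
$R^*(a\lambda_s)=\norm{b(s)}^{-1}\partial^\dagger(a\lambda_s)$ if $b(s)\neq0$,
and $R^*(a\lambda_s)=0$ otherwise. Let $\cE$ be the set of the following
elements of $\cP_G\oplus\cA_q$:
\begin{enumerate}
\item[(a)] $V_+\lambda_s$ and $V_-\lambda_s$, where $b(s)\neq0$;
\item[(b)] $(\lambda_s,0)$, where $b(s)=0$;
\item[(c)] $(0,a\lambda_s)$, where $a$ is a polynomial orthogonal to
$s_q(b(s))$.
\end{enumerate}
Every polynomial is the sum of a multiple of $s_q(b(s))$ and a polynomial
orthogonal to it. So $\cE$ spans $\cP_G\oplus\cA_q$, and it is total in $X_p$
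and in $X_{p^*}$. By \eqref{def-partial}, each $\eta\in\cE$ satisfies
$D\eta=r_\eta\eta$ with $r_\eta$ real. Namely, $r_\eta=\pm\norm{b(s)}$ if
$\eta=V_\pm\lambda_s$ is of type (a), and $r_\eta=0$ for types (b) and (c).

\begin{lemma}\label{lem-Phi}
Suppose $\omega_p<\omega<\frac\pi2$. Let $f$ be a bounded function on
$\Sigma_\omega^\pm\cup\{0\}$ which is holomorphic on $\Sigma_\omega^\pm$. There
is a unique bounded operator $\Phi(f)$ on $X_p$ such that
$\Phi(f)\eta=f(r_\eta)\eta$ for all $\eta\in\cE$. Moreover,
$\norm{\Phi(f)}\lesssim_{p,\omega}\sup|f|$.
\end{lemma}

\begin{proof}
Put $f_\pm(z)=f(\pm z)-f(0)$ for $z\in\Sigma_\omega$, and
\begin{equation}\label{def-Phi}
\Phi(f)\eqdef f(0)\Id+V_+M_{f_+}V_+^*+V_-M_{f_-}V_-^*.
\end{equation}
The norm estimate follows from Proposition \ref{prop-M}. If $b(s)\neq0$, then
$R^*R\lambda_s=\lambda_s$, so $V_\pm^*V_\pm\lambda_s=\lambda_s$ and
$V_\mp^*V_\pm\lambda_s=0$. This gives $\Phi(f)\eta=f(r_\eta)\eta$ for type (a).
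For types (b) and (c), we have $M_{f_\pm}V_\pm^*\eta=0$, so
$\Phi(f)\eta=f(0)\eta$. Uniqueness holds because $\cE$ is total.
\end{proof}

\begin{thm}\label{thm-full}
The operator $D$ is bisectorial on $X_p$ of angle at most $\omega_p$. If
$\omega_p<\omega<\frac\pi2$ and $f\in\HI_0(\Sigma_\omega^\pm)$, then
$f(D)=\Phi(f)$. In particular,
$\norm{f(D)}\lesssim_{p,\omega}\norm f_{\HI(\Sigma^\pm_\omega)}$.
\end{thm}

\begin{proof}
Let $\omega_p<\sigma<\nu<\frac\pi2$ and $z\notin\Sigma_\nu^\pm\cup\{0\}$. The
function $g(w)=(z-w)^{-1}$ is bounded by $(|z|\sin(\nu-\sigma))^{-1}$ on
$\Sigma_\sigma^\pm\cup\{0\}$. By Lemma \ref{lem-Phi}, we have
$\norm{\Phi(g)}\lesssim_{p,\sigma,\nu}|z|^{-1}$ and $(z-D)\Phi(g)\xi=\xi$ for
all $\xi$ in the span of $\cE$. Since $D$ is closed, $\Phi(g)$ maps $X_p$ into
$\dom D$ and this identity holds on $X_p$.

Next, $z-D$ is injective. Indeed, if $D\xi=z\xi$, then for any $\eta\in\cE$,
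\[
z\langle\eta,\xi\rangle=\langle\eta,D\xi\rangle
\overset{\eqref{symmetry}}{=}r_\eta\langle\eta,\xi\rangle.
\]
As $z$ is not real and $\cE$ is total in $X_{p^*}$, we obtain $\xi=0$. So
$(z-D)^{-1}=\Phi(g)$, which proves the first assertion.

Finally, \eqref{Cauchy} and Cauchy's formula give $f(D)\eta=f(r_\eta)\eta$ for
any $\eta\in\cE$. Hence $f(D)=\Phi(f)$.
\end{proof}

\subsection{Restriction to subspaces}

The next result completes the proof of Theorem \ref{thm-main}.

\begin{thm}\label{thm-sub}
Let $Y$ be a closed subspace of $\LL^p(\cN_q)$ containing
$\Ran\partial_{\psi,q,p}$, and let $Z=\LL^p(\VN(G))\oplus_pY$. The restriction
$D_Z$ of $D$ to $Z\cap\dom D$ is bisectorial on $Z$ of angle at most
$\omega_p$. If $\omega_p<\omega<\frac\pi2$ and $f\in\HI_0(\Sigma^\pm_\omega)$,
then $\norm{f(D_Z)}\lesssim_{p,\omega}\norm f_{\HI(\Sigma^\pm_\omega)}$.
\end{thm}

\begin{proof}
The range of $D$ is contained in $Z$. So the identity
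$z(z-D)^{-1}=\Id+D(z-D)^{-1}$ shows that the resolvents of $D$ at points
$z\neq0$ leave $Z$ invariant. Their restrictions are therefore the resolvents
of $D_Z$. The operators $\ii n(\ii n-D)^{-1}$ are uniformly bounded and
converge to the identity on $\cE$ as $n\to\infty$, hence strongly on $X_p$. It
follows that $D_Z$ is densely defined. Thus $D_Z$ is bisectorial of angle at
most $\omega_p$, and $f(D_Z)=f(D)|_Z$ by \eqref{Cauchy}. We conclude with
Theorem \ref{thm-full}.
\end{proof}

\begin{remark}
Applying \eqref{def-Phi} to the function equal to $\pm1$ on $\pm\Sigma_\omega$
and to $0$ at $0$ gives
\[
\sgn D=\begin{bmatrix}0&R^*\\R&0\end{bmatrix}.
\]
So the bound asked for in \cite[Problem C.5]{JMP} holds for every discrete
group. The Hodge decomposition of \cite[Section 4.2]{AK} also holds for every
discrete group. It is the decomposition $X_p=\overline{\Ran D}\oplus\Ker D$,
valid for any bisectorial operator on a reflexive space
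\cite[Section 10.6]{HNVW2}.
\end{remark}

\begin{remark}
The $R$-bisectoriality of $D$, an intermediate step in \cite{AK}, can be
recovered afterwards. Let $B$ be the closure of
$\lambda_s\mapsto\norm{b(s)}\lambda_s$ in $\LL^p(\VN(G))$. By Proposition
\ref{prop-M} and the argument of Theorem \ref{thm-full}, $B$ is sectorial with
a bounded $\HI$ functional calculus of angle less than $\frac\pi2$. On a UMD
space, this implies that $\{\ii t(\ii t-B)^{-1}:t\in\R\setminus\{0\}\}$ is
$R$-bounded \cite[Theorem 10.3.4]{HNVW2}. The same then holds for $D$, because
\eqref{def-Phi} gives
\[
\ii t(\ii t-D)^{-1}
=\Id+\sum_\pm V_\pm\big(\ii t(\ii t\mp B)^{-1}-\Id\big)V_\pm^*.
\]
\end{remark}

\end{document}
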